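\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Abases}{\A_{\mathit{bases}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\mv}{\mathsf{move}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\pspace}{\textup{\textsc{PSpace}}}
\newcommand{\expspace}{\textup{\textsc{ExpSpace}}}
\newcommand{\pe}{\mathrel{{+}{=}}}

\title{Parameterized Verification of Quantum Circuits\\ Is PSPACE-Complete}
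\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Synchronized weighted tree automata (SWTAs) were introduced by Abdulla et al.\ to verify a family of quantum circuits for all numbers of qubits at once. Their method rests on functional inclusion and equivalence of SWTAs, which they proved to be \pspace-hard and in \expspace. We show that both problems are \pspace-complete. So is the entire verification problem, where the circuit is given as a sequence of transducers and their bound yields doubly exponential space. The result needs no assumption on the automata or the transducers. It holds for arbitrary algebraic weights, for symbolic gates, and for equality up to a phase. Hardness holds for a fixed finite set of staircase circuits. We also determine, up to a constant factor, how many qubits a smallest counterexample can need. Finally, verification becomes \expspace-complete with repetition counts written in binary, and undecidable when the repetition count is a second parameter.
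\end{abstract}

\section{Introduction}

A quantum algorithm is rarely a single circuit. Adders, oracles and simulation routines are written as programs that output one circuit for each number of qubits, and testing a few sizes says little about the others. Abdulla, Chen, He\v{c}ko, Hol\'ik, Leng\'al, Lin and Thinniyam~\cite{swta} gave an automatic method that verifies all sizes together. It describes families of quantum states by \emph{synchronized weighted tree automata} (SWTAs) and layers of gates by \emph{weighted tree transducers} (WTTs). An SWTA $\A$ denotes a partial function $\sem\A$ from words to quantum states. The method applies the transducers to the automaton of the precondition and compares the result with the automaton of the postcondition.

This comparison is a test of \emph{functional inclusion}, $\sem\A\subseteq\sem\B$, or \emph{functional equivalence}, $\sem\A=\sem\B$. Both problems are in \expspace{} and are \pspace-hard~\cite[Theorems~5.6 and~5.7]{swta}. For the verification problem itself the gap is wider. Every transducer multiplies the number of states, so the upper bound becomes doubly exponential space. We know of no later improvement of either bound. This paper closes both gaps.

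\textbf{First, we prove that the whole verification problem is \pspace-complete} (Theorem~\ref{thm:main}). The input may contain any number of transducers, which need not be total or unitary. With no transducers, we obtain \pspace-completeness of functional inclusion and equivalence. The weights may be arbitrary algebraic numbers, with no common number field given. They may also depend on real parameters, so the same bound covers correctness for all rotation angles and the existence of gates that make a program correct. It extends to equality up to a phase and to angles chosen separately for each qubit (Theorem~\ref{thm:phase}).

\textbf{Second, we find the size of a smallest counterexample.} Let $\A$ have $n$ states and $\B$ have $m$. If $\sem\A\not\subseteq\sem\B$, there is a counterexample with $O((n+m)2^n)$ qubits, and this bound is tight for all $n\ge3$ and $m\ge1$ (Theorem~\ref{thm:cutoff}). For rational weights, inclusion is decidable in randomized time $2^n$ times a polynomial. The base~$2$ is optimal under the randomized strong exponential time hypothesis (Theorem~\ref{thm:time}).

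\textbf{Third, we show that actual circuits are hard to verify.} The lower bound of~\cite{swta} comes from deciding whether an SWTA is defined anywhere, and involves no circuit. We prove \pspace-hardness of deciding whether a sequence of staircase circuits, drawn from a fixed finite set, is the identity at every size. The same construction settles the natural extension to iterated circuits, such as Trotter schemes. Repetition counts in binary make the problem \expspace-complete, and correctness for all sizes and all repetition counts is undecidable (Theorem~\ref{thm:hard}).

\begin{center}
\begin{tabular}{lll}
\toprule
Problem & Upper bound from~\cite{swta} & This paper\\
\midrule
Functional inclusion and equivalence & \expspace & \pspace-complete\\
Verification of transducer sequences & 2-\expspace & \pspace-complete\\
\quad with symbolic gates, or up to a phase & not treated & \pspace-complete\\
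\quad with binary repetition counts & not treated & \expspace-complete\\
\quad for all repetition counts & not treated & undecidable\\
\bottomrule
\end{tabular}
\end{center}

\section{Quantum States and Word Automata}

We start with an informal account of the upper bound. A state of $h$ qubits is drawn as a perfect binary tree of height $h$, with the amplitude of $|y\rangle$ at the end of the branch $y\in\{0,1\}^h$. An SWTA builds such a tree from a word that has one \emph{color} per level. For example, let $\Abases$ have one state $q$, which is both the root and a leaf state, and the transitions
\[
q\xrightarrow{\,0\,}(q,\,0q),\qquad q\xrightarrow{\,1\,}(0q,\,q).
\]
The colors $c_1\dots c_h$ produce the basis state $|c_1\dots c_h\rangle$. Its amplitude at $y$ is a product with one factor per level, equal to $1$ if $c_j=y_j$ and to $0$ otherwise. After a Hadamard gate on every qubit, the factor becomes $(-1)^{c_jy_j}/\sqrt2$. In general the factors are matrices, so a weighted automaton on words computes the amplitudes.

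Equivalence of weighted word automata is decidable in polynomial time. The difficulty with SWTAs is that amplitudes are compared only where the tree is defined, and that a shortest such word can be exponentially long. The numbers that arise along it can have exponentially many bits. This is the obstacle identified in~\cite{swta}. For two SWTAs with rational weights it can be avoided by computing modulo a guessed prime. With a sequence of transducers, however, the vectors also have exponentially many coordinates, and the subset construction for the domain has doubly exponentially many states.

We proceed in two steps. Whether a transducer is defined on a tree does not depend on the amplitudes. We can therefore determinize the components separately, which leaves a weighted automaton of only exponential size. We then add up the squared moduli of its values on all words up to a sufficient length, following Tzeng~\cite{tzeng}. This sum is a polynomial in the parameters that vanishes exactly when the amplitudes agree. It is exponentially long, but each of its bits can be computed in polynomial space.

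\section{Formal Definitions}

The two automata models below are those of~\cite{swta}.

\paragraph{Basics.}
We write $[P]$ for $1$ if $P$ holds and for $0$ otherwise. A \emph{linear form} over a finite set $X$ is a formal sum $\ell=\sum_{x\in S}c_xx$ with complex coefficients and a non-empty \emph{support} $S\subseteq X$. The elements of $S$ \emph{occur} in $\ell$, even if their coefficient is zero. We put $\ell[x]=c_x$ for $x\in S$ and $\ell[x]=0$ otherwise.

\paragraph{Words and trees.}
Let $\Gamma$ be a finite set of labels, $\Omega$ a finite set of colors, and $\Sigma=\Gamma\times\Omega$. The \emph{label word} of $w\in\Sigma^*$ is its projection to $\Gamma^*$. A \emph{tree} of height $h$ is a pair $(u,\psi)$ with $u\in\Gamma^h$ and $\psi\colon\{0,1\}^h\to\mathbb C$. It stands for the perfect binary tree whose $j$-th level is labeled $u_j$ and whose leaves carry the amplitudes $\psi(y)$. SWTAs generate only such trees, and WTTs keep the labels. Linear combinations of trees with the same label word are taken leaf by leaf. The left and right subtrees are numbered $0$ and $1$.

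\subsection{Automata and Transducers}

An \emph{SWTA} $\A$ has a finite set of states $Q$, a state $\rt\in Q$, a set $E\subseteq Q$ of leaf states, and a partial function $\delta$ from $Q\times\Sigma$ to pairs of linear forms over $Q$. The tree $\sem{\A,q}(\epsilon)$ is the leaf $1$ if $q\in E$, and is undefined otherwise. For $\sigma=(a,c)$, the tree $\sem{\A,q}(\sigma w)$ is defined iff $\delta(q,\sigma)=(\ell_0,\ell_1)$ is defined and so is $\sem{\A,p}(w)$ for all $p$ occurring in $\ell_0$ or $\ell_1$. Its root is then labeled $a$, and its subtree $y$ is $\sum_p\ell_y[p]\,\sem{\A,p}(w)$, summed over the support of $\ell_y$. We put $\sem\A=\sem{\A,\rt}$.

A \emph{WTT} $\T$ has $Q$, $\rt$ and $E$ as above. Its partial function $\delta$ maps $Q\times\Gamma$ to pairs of linear forms over the terms $p(x)$, where $p\in Q$ and $x\in\{0,1\}$. On a leaf, $\T_q$ is the identity if $q\in E$, and is undefined otherwise. Let $t$ have root label $a$ and subtrees $t_0,t_1$. Then $\T_q(t)$ is defined iff $\delta(q,a)=(\ell_0,\ell_1)$ is defined and so is $\T_p(t_x)$ for all $p(x)$ occurring in $\ell_0$ or $\ell_1$. Its root is labeled $a$, and its subtree $y$ is $\sum_{p(x)}\ell_y[p(x)]\,\T_p(t_x)$. We put $\T(t)=\T_{\rt}(t)$.

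\subsection{Weights}

In the input, a weight is a polynomial in real parameters $\theta=(\theta_1,\dots,\theta_\kappa)$ with coefficients in $\mathbb Q[i]$. It is written as a list of terms, with coefficients and exponents in binary. The input also contains a \emph{constraint} $\Phi(\theta)$, which is a Boolean combination of equations and inequalities between integer polynomials. Supports are listed explicitly, so they do not depend on $\theta$.

An algebraic number, given by the coefficients of an integer polynomial and an isolating rectangle, is expressed by two parameters for its real and imaginary parts. This includes the cyclotomic numbers used in~\cite{swta}. A symbolic angle is a pair of parameters with $\theta_1^2+\theta_2^2=1$. An unknown gate is a matrix of parameters constrained to be unitary.

\subsection{Weighted Word Automata and Known Results}

A \emph{weighted automaton} $W$ of dimension $d$ over an alphabet $\Lambda$ consists of vectors $\iota,\eta$ and $d\times d$ matrices $M_\lambda$ for $\lambda\in\Lambda$. For $v=\lambda_1\dots\lambda_h$ we put $M_v=M_{\lambda_1}\cdots M_{\lambda_h}$ and $W(v)=\iota^TM_v\eta$. We write $W\equiv0$ if $W(v)=0$ for all $v$. We use three known results.

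\begin{itemize}
\item[(F1)] Over a field, if $W\not\equiv0$, then $W(v)\ne0$ for some word $v$ shorter than the dimension of the span of $\{\iota^TM_{v'}\mid v'\in\Lambda^*\}$~\cite{schutz,kiefer}.
\item[(F2)] The sum and the product of a list of integer matrices can be computed in space polylogarithmic in the length of the list's encoding~\cite{cook,borodin}. This extends to Gaussian integers, written as $2\times2$ integer blocks.
\item[(F3)] Let $f_1,\dots,f_s\in\mathbb Z[\theta_1,\dots,\theta_\kappa]$ be given in dense form, with degrees at most $d$ and coefficients of at most $L$ bits. The vectors of signs that they attain on $\mathbb R^\kappa$ can be enumerated in work space $(\log L)(\kappa\log(sd))^{O(1)}$. This is due to Renegar~\cite[Proposition~4.1]{renegar}; we use the formulation of~\cite[Theorem~1]{kp}.
\end{itemize}

\section{The Parameterized Verification Problem}

A \emph{pipeline} $\Pp=(\A;\T_1,\dots,\T_k)$ is an SWTA followed by $k\ge0$ WTTs. It denotes the partial function
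\[
\sem\Pp(w)=\T_k(\cdots\T_1(\sem\A(w))\cdots).
\]
Both verification tasks of~\cite[Section~4]{swta} compare two pipelines.
\begin{enumerate}
\item \emph{Relational verification} asks whether $\sem{(\A_{\mathrm{Pre}};\T_1,\dots,\T_k)}\subseteq\sem{\A_{\mathrm{Post}}}$.
\item \emph{Equivalence checking} asks whether two pipelines that start with $\Abases$ denote the same function.
\end{enumerate}

\begin{theorem}\label{thm:main}
Given pipelines $\Pp,\Pp'$ and a constraint $\Phi$, it is \pspace-complete to decide whether $\sem\Pp\subseteq\sem{\Pp'}$ for every $\theta$ that satisfies $\Phi$. The same holds with $=$ in place of $\subseteq$, and with ``some $\theta$'' in place of ``every $\theta$''.
\end{theorem}

\begin{corollary}\label{cor:main}
Functional inclusion and functional equivalence of SWTAs with algebraic weights are \pspace-complete.
\end{corollary}

Hardness in both statements follows from~\cite[Theorem~5.7]{swta}, which uses neither transducers nor parameters. The next section proves membership.

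\section{Deciding Inclusion and Equivalence in Polynomial Space}

\subsection{Domains and Matrices}

The \emph{domain DFA} of an SWTA reads words over $\Sigma$, and that of a WTT reads words over $\Gamma$. Its states are the non-empty subsets of $Q$, whose members we call \emph{active}. It starts in $\{\rt\}$ and accepts in the subsets of $E$. From $S$, on a letter $\lambda$, it rejects if $\delta(q,\lambda)$ is undefined for some $q\in S$. Otherwise it moves to the set of states that occur in $\delta(q,\lambda)$ for some $q\in S$. For SWTAs this is the construction of~\cite[Section~5.1]{swta}, with rejection made explicit.

When the relevant transition is $(\ell_0,\ell_1)$, we define matrix entries
\[
A_{\sigma,y}[q,p]=\ell_y[p]\quad\text{for an SWTA},\qquad
T_{a,y,x}[q,p]=\ell_y[p(x)]\quad\text{for a WTT}.
\]
An undefined transition gives a zero row. In both cases, $\iota$ is the unit vector of the root and $\eta$ is the indicator vector of $E$.

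\begin{lemma}\label{lem:matrix}
Let $w=\sigma_1\dots\sigma_h\in\Sigma^h$, $u=a_1\dots a_h\in\Gamma^h$ and $y\in\{0,1\}^h$.
\begin{enumerate}
\item $\sem\A(w)$ is defined iff the domain DFA of $\A$ accepts $w$. Its amplitude at $y$ is then $\iota^TA_{\sigma_1,y_1}\cdots A_{\sigma_h,y_h}\eta$.
\item $\T(u,\psi)$ is defined iff the domain DFA of $\T$ accepts $u$. Its amplitude at $y$ is then
\[
\sum_{x\in\{0,1\}^h}\bigl(\iota^TT_{a_1,y_1,x_1}\cdots T_{a_h,y_h,x_h}\eta\bigr)\,\psi(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both claims for every state $q$ in place of the root, by induction on $h$. The case $h=0$ is the definition. A word is accepted from a set $S$ iff it is accepted from every singleton contained in $S$. Hence $\lambda v$ is accepted from $\{q\}$ iff $\delta(q,\lambda)$ is defined and $v$ is accepted from $\{p\}$ for each state $p$ occurring in it. Definedness obeys the same recursion. For a WTT this uses the fact that both subtrees have the same label word. The amplitude formulas follow by expanding row $q$ of the first matrix. Its non-zero entries belong to occurring states, to which the induction hypothesis applies.
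\end{proof}

Let $\Pp=(\A;\T_1,\dots,\T_k)$ have components with $n_0,\dots,n_k$ states. Let $G_\Pp$ be the product of their domain DFAs, where the DFAs of the transducers ignore colors. For $\sigma=(a,c)$, put
\begin{equation}\label{eq:pipe}
P_{\sigma,y}=\sum_{\substack{x_0,\dots,x_k\in\{0,1\}\\ x_k=y}}
A_{\sigma,x_0}\otimes T^{(1)}_{a,x_1,x_0}\otimes\dots\otimes T^{(k)}_{a,x_k,x_{k-1}},
\end{equation}
where $T^{(j)}$ denotes the matrices of $\T_j$. Let $\iota_\Pp$ and $\eta_\Pp$ be the tensor products of the vectors $\iota$ and $\eta$ of the components.

\begin{lemma}\label{lem:pipe}
$G_\Pp$ accepts $\dom\sem\Pp$. For $w=\sigma_1\dots\sigma_h$ in this domain, the amplitude of $\sem\Pp(w)$ at $y$ is $\iota_\Pp^TP_{\sigma_1,y_1}\cdots P_{\sigma_h,y_h}\eta_\Pp$.
\end{lemma}

\begin{proof}
All intermediate trees have the label word of $w$, so the first claim follows from Lemma~\ref{lem:matrix}. For the second, insert~\eqref{eq:pipe} and use $(A\otimes T)(A'\otimes T')=AA'\otimes TT'$. We obtain a sum over branches $x^0,\dots,x^k\in\{0,1\}^h$ with $x^k=y$. Each summand is the amplitude of $\sem\A(w)$ at $x^0$, multiplied for each $j$ by the coefficient with which $\T_j$ sends $x^{j-1}$ to $x^j$. By Lemma~\ref{lem:matrix}, this sum is the required amplitude.
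\end{proof}

A state of $G_\Pp$ takes $n_0+\dots+n_k$ bits. A state of the domain DFA of the composed automaton would take $n_0\cdots n_k$ bits.

\begin{remark}
In~\cite[Section~5.7]{swta}, the function $w\mapsto\T(\sem\A(w))$ is represented by an image SWTA on pairs of states. The two agree wherever the function is defined. They also have the same domain if $\T$ acts invertibly on each label word of its domain, as a quantum circuit does. Indeed, let the image be defined on $w$. Every path of $\T$ pairs with a path of $\A$, since linear forms are non-empty. So $\T$ is defined on the label word. Its matrix has no zero column, so every path of $\A$ pairs with a path of $\T$, and $\A$ is defined on $w$. If $\T$ discards subtrees, the image can be defined on further words, which correspond to no input state.
\end{remark}

\subsection{The Difference Automaton}

Let $D_\sigma$ be the $0/1$ transition matrix of $G_\Pp$ on $\sigma$. Let $\iota_G$ and $\eta_G$ be the indicator vectors of its initial and accepting states. Over the alphabet $\Lambda=\Sigma\times\{0,1\}$, define
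\begin{align*}
W_1&=\bigl(\iota_G\otimes\iota_\Pp,\ (D_\sigma\otimes P_{\sigma,y})_{\sigma,y},\ \eta_G\otimes\eta_\Pp\bigr),\\
W_2&=\bigl(\iota_G\otimes\iota_{\Pp'},\ (D_\sigma\otimes P'_{\sigma,y})_{\sigma,y},\ \eta_G\otimes\eta_{\Pp'}\bigr).
\end{align*}
Both use the DFA of $\Pp$. Let $W$ be their direct sum with the second initial vector negated, so that $W(v)=W_1(v)-W_2(v)$. We view a word over $\Lambda$ as a pair $(w,y)$.

\begin{lemma}\label{lem:diff}
Fix $\theta$. Then $\sem\Pp\subseteq\sem{\Pp'}$ iff $\dom\sem\Pp\subseteq\dom\sem{\Pp'}$ and $W\equiv0$. Likewise, $\sem\Pp=\sem{\Pp'}$ iff the domains are equal and $W\equiv0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pipe}, $W(w,y)=0$ if $w\notin\dom\sem\Pp$. If $w$ lies in both domains, the two trees have the same labels, and $W(w,y)$ is the difference of their amplitudes at $y$.
\end{proof}

\subsection{The Zero Test}

Call an object \emph{printable} if a Turing machine writes it on a write-only tape using work space polynomial in the length $|I|$ of the problem instance. A printable object has at most exponential length. An algorithm can read it without storing it, by rerunning the printer whenever it needs a bit. In particular, a function computable in polylogarithmic space maps printable objects to printable objects.

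\begin{lemma}\label{lem:zero}
Let $W$ be a printable weighted automaton over $\mathbb Z[i][\theta]$. Suppose that its vectors have entries in $\{0,1,-1\}$, and that its matrix entries are lists of terms, each term of length polynomial in $|I|$. Then there is a polynomial $F\in\mathbb Z[\theta]$, printable in dense form, whose real zeros are exactly the real points at which $W\equiv0$.
\end{lemma}

\begin{proof}
Let $W$ have dimension $d$, and let a bar denote conjugation of coefficients. Put
\[
F=\sum_{|v|<d}W(v)\,\overline{W(v)}.
\]
Since $F=\overline F$, its coefficients are integers. At a real point, $F$ is the sum of the numbers $|W(v)|^2$ over $|v|<d$. By (F1), it vanishes iff $W\equiv0$ at that point. Multiplying out the powers of $K$ shows that
\begin{equation}\label{eq:sos}
F=\sum_{h<d}(\iota\otimes\iota)^TK^h(\eta\otimes\eta),
\qquad\text{where}\quad K=\sum_{\lambda\in\Lambda}M_\lambda\otimes\overline{M_\lambda}.
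\end{equation}

We next bound $F$. Let $\|f\|$ be the sum of the moduli of the coefficients of $f$; this norm is submultiplicative. Choose $s=2^{|I|^{O(1)}}\ge2$ that bounds $d$, $|\Lambda|$, and the degree and norm of every matrix entry. Then $F$ has degree less than $D=2s^2$. There are at most $s^s$ words with $|v|<d$, and each has $\|W(v)\|\le d^{|v|+1}s^{|v|}\le s^{2s}$. Hence $\|F\|\le s^{5s}<2^{B-1}$ for $B=5s^2$.

Now substitute $\theta_j=2^{BD^{j-1}}$ for $j=1,\dots,\kappa$. Each term of a matrix entry becomes a Gaussian integer times a power of two whose exponent has polynomially many bits. Its binary expansion is therefore printable. Formula~\eqref{eq:sos} takes a constant number of rounds of iterated sums and products. By (F2), the value of $F$ at this point is printable too. That value is
\[
\sum_{t<D^\kappa}c_t\,2^{Bt},
\]
where $c_t$ is the coefficient of the monomial whose exponents are the base-$D$ digits of $t$. Add the printable number $\sum_{t<D^\kappa}2^{B-1}2^{Bt}$. Since $|c_t|<2^{B-1}$, the base-$2^B$ digits of the result are the numbers $c_t+2^{B-1}$. This gives all coefficients of $F$.
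\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
We check the two conditions of Lemma~\ref{lem:diff}. The domains do not depend on $\theta$. A word that separates them can be guessed letter by letter, storing one state of $G_\Pp$ and one of $G_{\Pp'}$. By Savitch's theorem, inclusion and equality of the domains are decidable in polynomial space.

Let $\rho$ be the product of all denominators in the instance, counted with multiplicity. Multiply every matrix of $W_1$ and $W_2$ by $\rho$. This multiplies their values on $v$ by $\rho^{|v|}$, so it does not affect whether $W\equiv0$. A row or column index of $W$ has polynomially many bits. To print an entry, we run through the bit tuples in~\eqref{eq:pipe} and through all ways of choosing one term from each factor. Each resulting term has polynomial length and, after scaling, a coefficient in $\mathbb Z[i]$. So Lemma~\ref{lem:zero} applies and yields $F$.

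The polynomials of $\Phi$ are also printable in dense form. Together with $F$, they are polynomially many, in $\kappa\le|I|$ variables, and their degrees and coefficient lengths are at most exponential. By (F3), we can enumerate their attainable sign vectors in polynomial space. The sign vector at $\theta$ determines whether $\Phi(\theta)$ holds and whether $F(\theta)=0$. Together with the domain test, it therefore determines whether inclusion or equivalence holds at $\theta$. Running through the sign vectors answers both the question for every $\theta$ and the question for some $\theta$.
\end{proof}

\subsection{Phases and Qubit-Dependent Angles}

A global phase cannot be observed, so one may ask only that $\sem{\Pp'}(w)=e^{i\varphi}\sem\Pp(w)$. There are two useful versions. When states are compared, $\varphi$ may depend on $w$. When circuits are compared, it may depend only on the label word of $w$, because all basis inputs of one circuit must receive the same phase.

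One may also want a different angle on each qubit, as in a spin chain with varying couplings. To express this, let the weights be Laurent polynomials in further variables $z=(z_1,\dots,z_r)$. On level $j$ these take values $z^{(j)}$ on the unit circle. The property must hold for all choices of $z^{(1)},z^{(2)},\dots$, and a phase may depend on this choice.

\begin{theorem}\label{thm:phase}
The problems of Theorem~\ref{thm:main} remain in \pspace{} for either version of equality up to a phase, for qubit-dependent angles, and for both together.
\end{theorem}

\begin{proof}
The domain test is unchanged. Two vectors $\Psi,\Psi'$ agree up to a phase iff $\Psi\Psi^\dagger=\Psi'\Psi'^\dagger$. Fix a label word, and let $\Psi$ and $\Psi'$ list the values of $W_1$ and $W_2$ on all words over $\Lambda$ with that label word. The circuit version then says that
\[
W_1(v)\overline{W_1(v')}-W_2(v)\overline{W_2(v')}=0
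\]
whenever $v$ and $v'$ have the same label word. The left-hand side is computed by a weighted automaton that reads pairs $(\lambda,\lambda')$ of letters with the same label. Its matrices are
\[
\bigl(M^{(1)}_\lambda\otimes\overline{M^{(1)}_{\lambda'}}\bigr)\oplus\bigl(M^{(2)}_\lambda\otimes\overline{M^{(2)}_{\lambda'}}\bigr),
\]
where $M^{(1)}$ and $M^{(2)}$ are the matrices of $W_1$ and $W_2$. For the state version, allow only pairs with the same label and the same color.

With qubit-dependent angles, let the bar also replace each $z_j$ by $z_j^{-1}$. Write the matrices of the automaton to be tested as $M_\lambda(z)=\sum_eM_{\lambda,e}z^e$. Its value on $\lambda_1\dots\lambda_h$ is
\[
\sum_{e_1,\dots,e_h}\bigl(\iota^TM_{\lambda_1,e_1}\cdots M_{\lambda_h,e_h}\eta\bigr)\,(z^{(1)})^{e_1}\cdots(z^{(h)})^{e_h}.
\]
A Laurent polynomial vanishes on a product of unit circles iff all its coefficients vanish. So it suffices to test the automaton with letters $(\lambda,e)$ and matrices $M_{\lambda,e}$. The exponent vectors $e$ have polynomially many bits. In every case the new automaton satisfies the hypotheses of Lemma~\ref{lem:zero}, and we conclude as before.
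\end{proof}

\section{Smallest Counterexamples and Running Time}

In this section, $\A$ and $\B$ are SWTAs with $n$ and $m$ states and with constant weights. A \emph{counterexample} is a word in $\dom\sem\A$ on which $\sem\B$ is undefined or differs from $\sem\A$. Its length is its number of qubits. Let $c(n,m)$ be the largest possible length of a shortest counterexample.

\begin{theorem}\label{thm:cutoff}
For all $n\ge3$ and $m\ge1$,
\[
(n+m-2)\,2^{n-4}\;\le\;c(n,m)\;<\;n\,2^{n-1}+m\,2^n .
\]
The lower bound holds with one label, $O(n^2)$ colors, and weights $0$ and $1$.
\end{theorem}

\begin{proof}
(Upper bound) Let $W$ be the difference automaton of $\A$ and $\B$. Its coordinates are pairs $(S,q)$ of a DFA state of $\A$ and a state of $\A$ or $\B$. Only active states of $\A$ carry non-zero weight. So the vectors $\iota^TM_v$ lie in a space of dimension
\[
c_0=\sum_{S\ne\emptyset}(|S|+m)=n2^{n-1}+m(2^n-1).
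\]
If $W\not\equiv0$, then (F1) gives $(w,y)$ with $W(w,y)\ne0$ and $|w|<c_0$. This $w$ lies in $\dom\sem\A$, and it is a counterexample whether or not it lies in $\dom\sem\B$.

If $W\equiv0$, the counterexamples are the words of $\dom\sem\A\setminus\dom\sem\B$. An NFA with $m+1$ states accepts the complement of $\dom\sem\B$. It follows one occurring state at each step, accepts in non-leaf states, and enters an accepting sink when a transition is missing. Its product with the domain DFA of $\A$ has $(2^n-1)(m+1)\le c_0$ states. So a shortest counterexample again has length less than $c_0$.

(Lower bound) Put $s=n-2$. The automaton $\A$ has a root and states $q_0,\dots,q_s$, and $q_0$ is its only leaf state. Each transition uses the same linear form for both subtrees. The transitions are the following, and all others are undefined.
\begin{itemize}
\item The color $\mathsf{start}$ sends the root to $q_0+0q_1+\dots+0q_s$.
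\item For $0\le i<j\le s$, the color $\mv(i,j)$ sends $q_i$ to $0q_i+q_j$. It sends $q_t$ to $0q_t$ if $t<i$ or $t\ge j$.
\item For $0\le i\le s$ and $1\le j\le s$, the color $\dec(i,j)$ is defined on $q_t$ if $t\le i$ and $t\notin\{1,\dots,j-1\}$. Its form has support $\{q_0,\dots,q_{j-1}\}\cup(\{q_t\}\setminus\{q_j\})$. The coefficient of $q_0$ is $[t=i]$, and the other coefficients are zero.
\end{itemize}
After $\mathsf{start}$, the state $q_0$ is always active. Let $X\subseteq\{1,\dots,s\}$ index the other active states, and give it the value $\sum_{t\in X}2^{t-1}$. A $\mv$ never lowers the value. The color $\dec(i,j)$ lowers it by one if $j\in X$, and does not lower it otherwise. Along a word of the domain, the value goes from $2^s-1$ to $0$. So for every non-empty $X$, some $\dec$ is applied at $X$.

First let $\B$ be a total automaton with all weights zero. A counterexample is then a word on which $\A$ yields a non-zero tree. After $\mathsf{start}$, the vector of weights is either zero or a unit vector, which we call the \emph{token}. The colors $\mv(i,j)$ and $\dec(i,j)$ destroy the token unless it is at $q_i$, in which case they take it to $q_j$ and $q_0$, respectively. In a counterexample the token survives.

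Consider a $\dec$ applied at $X$ and the maximal block of moves just before it. In this block the token visits indices $0=t_0<\dots<t_e$. Suppose that $t\in X$ is not among them. A move activates only its target, so $q_t$ was active throughout the block. But $t$ lies strictly between two consecutive indices or above $t_e$, so one of the moves or the $\dec$ is undefined on $q_t$. This is impossible. Hence the block has at least $|X|$ moves, and the word has length at least $\sum_X|X|=s2^{s-1}$. A counterexample exists: at $X=\{t_1<\dots<t_e\}$, apply $\mv(0,t_1),\dots,\mv(t_{e-1},t_e),\dec(t_e,t_1)$, and repeat until $X$ is empty.

For a second example, set all weights of $\A$ to zero and add a color $\mathsf{wait}$ that sends each $q_t$ to $0q_t$. Let $\B$ have states $p_1,\dots,p_m$, all of them leaf states, with root $p_1$. The color $\mathsf{wait}$ sends $p_t$ to $p_{\min(t+1,m)}$. Each $\dec$ sends $p_m$ to $p_1$ and every other $p_t$ to $0p_t$. The remaining colors send $p_t$ to $p_t$. The counterexamples are the words of $\dom\sem\A$ with at least $m-1$ waits before the first $\dec$ and between any two consecutive ones. They exist and have length at least $m(2^s-1)$.

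The larger of the two bounds is at least $(s+m)2^{s-2}=(n+m-2)2^{n-4}$.
\end{proof}

For equivalence of two $n$-state SWTAs, the corresponding length is $\Theta(n2^n)$. The upper bound follows by applying the theorem in both directions. For the lower bound, compare the first automaton $\A$ with its copy whose weights are all zero.

The \emph{randomized strong exponential time hypothesis}, a variant of the hypothesis of~\cite{ip}, states that for every $\varepsilon>0$ there is a $k$ such that no bounded-error algorithm decides $k$-SAT on $\nu$ variables in time $O((2-\varepsilon)^\nu)$.

\begin{theorem}\label{thm:time}
For rational weights, $\sem\A\subseteq\sem\B$ is decidable with one-sided error in time $2^n|I|^{O(1)}$. Under the randomized strong exponential time hypothesis, there is no $\varepsilon>0$ for which it is decidable with bounded error in time $(2-\varepsilon)^n|I|^{O(1)}$.
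\end{theorem}

\begin{proof}
(Upper bound) Domain inclusion is a reachability problem in the product NFA above. To test $W\equiv0$ we use Karr's algorithm~\cite{karr}, as in~\cite{swta}, but only over the domain DFA of $\A$. At each DFA state we maintain a basis of the span of the $(n+m)$-dimensional vectors that reach it. Each of the at most $2^n(n+m)$ basis vectors is propagated once along every letter. At the end, we check that the vectors at accepting states have product zero with the final vector. This takes $O(2^n|\Sigma|(n+m)^3)$ field operations.

We clear denominators and run this test modulo a random prime. If $W\equiv0$, the test succeeds. Otherwise, (F1) gives a non-zero integer value of $W$ with $2^n|I|^{O(1)}$ bits, and hence with at most that many prime factors. A random prime with a suitable $O(n+\log|I|)$ bits avoids them with probability at least $2/3$.

(Lower bound) A \emph{register} is a set of $t\ge2$ states, of which exactly $\lfloor t/2\rfloor$ are active. It has at least $2^t/(t+1)$ possible values, and none of them contains another. A color can \emph{test} for the value $X$ by being undefined on the states of the register outside $X$. It can \emph{write} $X$ by sending each state of the register on which it is defined to a form with support $X$. If it does not write, it sends each such state to itself.

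Take a $k$-CNF formula on $\nu$ variables, with $k$ fixed. Split the variables into $\lceil\nu/\ell\rceil$ groups of at most $\ell=\lceil\log_2\nu\rceil$. Give each group a register with $\ell+O(\log\ell)$ states to hold an assignment, and add a program counter with $O(\log\nu)$ states. One transition from the root initializes all registers. Every other color tests and increments the counter. There is first one step per group, with a color for writing each assignment. There is then one step per clause. It has a color for each group and each assignment of that group that satisfies the clause, and this color tests for that assignment. The leaf states are the states of the group registers and those of the final counter value.

The resulting $\A$ has polynomial size and $\nu+o(\nu)$ states. Its domain is non-empty iff the formula is satisfiable. Taking $\B$ with empty domain completes the reduction.
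\end{proof}

\section{Lower Bounds for Staircase Circuits}

\subsection{Staircases and Their Transducers}

Fix a width $\mu$, and divide the qubits into $N\ge1$ \emph{cells} of $\mu$ qubits each. A \emph{box} is a fixed circuit on one cell or on two cells. A \emph{staircase} applies a one-cell box to every cell, or applies a two-cell box to the pairs $(1,2),\dots,(N-1,N)$. In the second case it runs \emph{downward}, in this order, or \emph{upward}, in the reverse order. The adder and the simulation circuits of~\cite{swta} follow patterns of this kind. A \emph{program} is a sequence of staircases. It is \emph{trivial} if it is the identity for every $N$.

The inverse of a staircase is a staircase. A box $g$ on the first cell alone takes two staircases: apply $g$ to every cell, and then $g^{-1}$ to the second cell of every pair.

\begin{lemma}\label{lem:stair}
Every staircase is computed by a WTT over two labels $\circ,\bullet$ that is defined exactly on the label words $\circ^{\mu N-1}\bullet$ with $N\ge1$.
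\end{lemma}

\begin{proof}
Write a two-cell box as a finite sum $\sum_\alpha Y_\alpha\otimes Z_\alpha$ of tensor products of one-cell operators, and put $Y_\bot=Z_\bot=\mathrm{Id}$. With $\alpha_0=\alpha_N=\bot$, the staircase equals
\[
\sum_{\alpha_1,\dots,\alpha_{N-1}}\ \bigotimes_{j=1}^N H_{\alpha_{j-1},\alpha_j}.
\]
Here $H_{\alpha,\alpha'}$ is $Y_{\alpha'}Z_\alpha$ for a downward staircase and $Z_\alpha Y_{\alpha'}$ for an upward one. Within cell $j$, the WTT stores $\alpha_{j-1}$ and the input and output bits seen in that cell. On the last qubit of the cell, with label $\circ$, it sums over $\alpha_j$, weighted by the corresponding entry of $H_{\alpha_{j-1},\alpha_j}$. With label $\bullet$, it uses $\alpha_j=\bot$ and enters the only leaf state, which has no transitions. For a one-cell box, take $H$ to be the box and omit the indices.
\end{proof}

A non-empty program is therefore trivial iff its pipeline from $\Abases$ is functionally included in $\Abases$. This in turn holds iff the pipeline is equivalent to that of the identity staircase.

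\subsection{Computations as Recurrences}

Fix a deterministic Turing machine $M$ with one tape, infinite to the right.

\begin{lemma}\label{lem:rec}
There are a finite vector space $V$ over $\mathbb F_2$, a map $f\colon V^2\to V$ and a set $\Acc\subseteq V$ with the following property. From an input $z$ one can compute in polynomial time a word $\pi\in V^{|z|+2}$. For $p\ge|z|+2$, define the sequence $\xi^p$ by
\[
\xi^p_1\dots\xi^p_p=\pi\,0\dots0,\qquad \xi^p_{j+p}=f(\xi^p_j,\xi^p_{j+1})\quad(j\ge1).
\]
Then $\xi^p$ has a term in $\Acc$ iff $M$ accepts $z$ within the first $2p-2$ tape positions. The index of such a term is at least the number of steps that $M$ takes to accept.
\end{lemma}

\begin{proof}
Write the configurations $C_0,C_1,\dots$ as words of length $2p-2$, with the control state attached to the scanned symbol. If the head leaves this range, let it disappear. Halting configurations repeat. Encode symbols by bit strings of one length, with the blank encoded by zero, and put $\zeta=0\,\#\,C_0\,\#\,C_1\,\#\cdots$. A symbol of $\#C_{t+1}$ is determined by the symbol at the same place in $\#C_t$ and its two neighbors. These blocks have length $2p-1$. So $\zeta_{j+2p}=f_0(\zeta_j,\zeta_{j+1},\zeta_{j+2})$ for all $j\ge1$, where $f_0$ depends only on $M$.

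Put $\xi^p_j=(\zeta_{2j-1},\zeta_{2j})$. Then $\xi^p_{j+p}$ is a fixed function of $\xi^p_j$ and $\xi^p_{j+1}$. The first $p$ terms encode $0\#C_0$, and so have the required form. Let $\Acc$ consist of the pairs that contain the accepting state. The configuration $C_t$ lies in terms of index at least $t$.
\end{proof}

\subsection{A Program That Checks the Recurrence}

For an input $z$ and a number $r\ge0$ we build a program $C(z,r)$. It changes a basis state only if that state records an accepting computation. No qubit is assumed to start at zero.

Let $d$ be the least power of two with $d\ge|z|+2$. Put $e=(r+1)d$, and let $p\ge d$ be the largest power of two that divides $e$. Cell $j$ holds $x_j,y_j\in V$ and bits $u_j,v_j,g_j,a_j,b_j,o_j$. We write $s_j=x_j+y_j$. Additions are over $\mathbb F_2$ unless stated otherwise. We identify a \emph{track} such as $x=(x_1,\dots,x_N)$ with the polynomial $\sum_jx_jX^{j-1}$ modulo $X^N$, and read $\pi$ as a polynomial in the same way.

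\paragraph{Reaching distant cells.}
Let $D$ be the upward staircase with the box $x_j\pe x_{j-1}$, $u_j\pe u_{j-1}$. It multiplies $x$ and $u$ by $1+X$. Write $\pi=\sum_{t<d}c_t(1+X)^t$ with $c_t\in V$. The program $R$ first repeats the block $D^d$ exactly $r$ times. Then, for $t=d-1,\dots,0$, it applies $D$ followed by $x_1\pe c_t$. Its effect is
\[
x\mapsto(1+X)^ex+\pi,\qquad u\mapsto(1+X)^eu.
\]

\paragraph{Testing prefixes.}
Let $\chi_1$ be a condition on cell $1$. For $j\ge2$, let $\chi_j$ be one fixed condition applied to cells $j-1$ and $j$. Suppose that none of them involves the track $a$. Let $L$ be the downward staircase $a_j\pe a_{j-1}\chi_j$. It is linear in $a$, and it maps $(1,0,0,\dots)$ to $(1,\chi_2,\chi_2\chi_3,\dots)$. So the program
\begin{equation}\label{eq:prefix}
L^{-1};\quad a_1\pe\chi_1;\quad L
\end{equation}
adds $\chi_1\cdots\chi_j$ to $a_j$ for every $j$, and changes nothing else.

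Let $U_1$ be the program~\eqref{eq:prefix} for the conditions
\begin{align*}
\varphi_1&=[\,u_1=1\text{ and }g_1=0\,],\\
\varphi_j&=[\,u_j=0,\ \ g_j=g_{j-1}+v_j\text{ in }\mathbb Z,\ \text{ and }x_{j-1}=f(s_{j-1},s_j)\,]\qquad(j\ge2).
\end{align*}
It adds $\alpha_j=\varphi_1\cdots\varphi_j$ to $a_j$. Let $U_2$ consist of $R$, then~\eqref{eq:prefix} on the track $b$ for the conditions $[x_j=y_j\text{ and }u_j=v_j]$, and then $R^{-1}$. Its only effect is to add to $b_j$ the bit
\[
\beta_j=\bigl[\,y\equiv(1+X)^ex+\pi\ \text{ and }\ v\equiv(1+X)^eu\pmod{X^j}\,\bigr].
\]

\paragraph{Combining the tests.}
Let $O$ apply $o_j\pe a_jb_j[s_j\in\Acc]$ to every cell, and put
\[
C(z,r)\;=\;O;\,U_1;\,O;\,U_2;\,O;\,U_1;\,O;\,U_2 .
\]
The bits $\alpha_j$ and $\beta_j$ do not depend on the tracks $a,b,o$, so $a$ and $b$ are restored at the end. Moreover,
\[
a_jb_j+(a_j+\alpha_j)b_j+(a_j+\alpha_j)(b_j+\beta_j)+a_j(b_j+\beta_j)=\alpha_j\beta_j .
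\]
Thus the only effect of $C(z,r)$ is to add $\alpha_j\beta_j[s_j\in\Acc]$ to each $o_j$.

The staircases used come from a finite set that depends only on $M$. Each box adds Boolean functions of some bits to other bits, so it is a product of multi-controlled $\mathsf X$ gates. The program can be written in polynomial time using $O(d)$ staircases and four blocks ``repeat $r$ times''.

\begin{lemma}\label{lem:program}
If $C(z,r)$ is not the identity on $N$ cells, then $\xi^p_j\in\Acc$ for some $j\le N$. The converse holds if $e$ is a power of two.
\end{lemma}

\begin{proof}
Suppose that some basis state has $\alpha_j=\beta_j=1$ and $s_j\in\Acc$. All congruences below are modulo $X^j$. From $\alpha_j=1$ we get $u\equiv1$. We also get that at most one of $v_2,\dots,v_j$ is $1$, because their integer sum is the bit $g_j$. From $\beta_j=1$ we get $v\equiv(1+X)^e$. Since $e/p$ is odd,
\[
(1+X)^e=(1+X^p)^{e/p}=1+X^p+\text{higher terms}.
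\]
At most one non-constant term survives modulo $X^j$, so $(1+X)^e\equiv1+X^p$. Therefore $s=x+y\equiv X^px+\pi$. For $t\le\min(j,p)$, this gives $s_t=\xi^p_t$. For $p<t\le j$, it gives $s_t=x_{t-p}$, which equals $f(s_{t-p},s_{t-p+1})$ by $\varphi_{t-p+1}$. As $p\ge2$, induction on $t$ shows that $s_t=\xi^p_t$ for all $t\le j$. Hence $\xi^p_j\in\Acc$.

Conversely, let $e=p$. Choose $x_t=\xi^p_{t+p}$, $y_t=x_t+\xi^p_t$, $u=1$, $v=1+X^p$ and $g_t=[t>p]$. Then $s_t=\xi^p_t$ and $\alpha_t=\beta_t=1$ for all $t\le N$. If $\xi^p_j\in\Acc$, the program flips $o_j$.
\end{proof}

\begin{theorem}\label{thm:hard}
Each of the following holds for the programs over some fixed finite set of staircases built from multi-controlled $\mathsf X$ gates.
\begin{enumerate}
\item Triviality is \pspace-complete. A non-trivial program of length $k$ differs from the identity on $2^{O(k)}$ cells, and there are arbitrarily long ones that first do so on $2^{\Omega(k)}$ cells.
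\item If programs may contain blocks ``repeat $r$ times'' with $r$ in binary, triviality is \expspace-complete. The upper bound holds for all pipelines with such blocks.
\item If these blocks share one variable $r$, it is undecidable whether a program is trivial for every $r\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Membership follows from Lemma~\ref{lem:stair} and Theorem~\ref{thm:main}. For a fixed set of staircases, the difference automaton has dimension $2^{O(k)}$, so (F1) bounds the first size at which the program is not the identity. For the lower bounds, let $M$ decide a \pspace-complete language within $|z|+1$ tape positions; such a machine exists by padding. Let it also count to $2^{|z|}$ before accepting. By Lemmas~\ref{lem:rec} and~\ref{lem:program}, $C(z,0)$ is non-trivial iff $M$ accepts $z$. This proves hardness, as \pspace{} is closed under complement. The program has length $O(|z|)$, and it is the identity on fewer than $2^{|z|}$ cells.

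(2) Unrolling the blocks gives a pipeline of exponential length, to which Theorem~\ref{thm:main} applies. For hardness, let $M$ decide an \expspace-complete language in space $2^{|z|}$, and take $r=2^{|z|}-1$. Then $e=p=d\,2^{|z|}$, so $C(z,r)$ is non-trivial iff $M$ accepts $z$.

(3) Let $M$ accept an undecidable language. If $C(z,r)$ is non-trivial for some $r$, then $M$ accepts $z$, by Lemmas~\ref{lem:program} and~\ref{lem:rec}. If $M$ accepts $z$, it uses finitely many tape positions. Then $C(z,r)$ is non-trivial whenever $r+1$ is a large enough power of two.
\end{proof}

These programs permute the basis states, so they are the identity up to a phase only if they are the identity. The problems of Theorem~\ref{thm:phase} are therefore \pspace-complete as well.

\section{Related Work}

\paragraph{Automata-Based Quantum Circuit Verifiers.}
Tree automata were applied to quantum circuits in~\cite{autoq}, and level-synchronized tree automata in~\cite{lsta}. The closest work to ours is~\cite{swta}. From it we take the two models, the verification tasks, and the separation of functional inclusion into a domain test and a zero test. Blondin, Khoumsi-Kasmi, P\'erez and Suilen~\cite{blondin} recently proved that \emph{language} inclusion of level-synchronized tree automata is \expspace-complete. That problem compares sets of trees and forgets the colors. For SWTAs it is undecidable~\cite{swta}.

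\paragraph{Parameterized Equivalence Checkers.}
Chuklanov~\cite{chuklanov} translates a class of loop programs with cyclotomic gates into weighted word automata and tests them modulo primes. His procedure is polynomial in the dimension of the automaton, which can be exponential in the size of the program. He also reduces equality up to a phase to a zero test by pairing an automaton with its conjugate, as we do in Theorem~\ref{thm:phase}. His work and~\cite{swta} come with implementations. Our polynomial-space algorithm is meant to settle the complexity and has not been implemented.

\paragraph{Weighted Automata in Small Space.}
Testing equivalence through a sum of squares and a Kronecker square goes back to Tzeng~\cite{tzeng}; see also~\cite{kmoww,cerny}. Running a parallel algorithm on an exponentially large implicit input is a standard way to obtain polynomial space~\cite{borodin}. Combining it with Renegar's algorithm follows Koiran and Perifel~\cite{kp}. Lemma~\ref{lem:pipe} is what lets these tools handle the whole verification problem in polynomial space.

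\paragraph{Lower Bounds.}
A binary counter on sets of active states was used by Ryzhikov~\cite{ryzhikov} to obtain NFAs whose shortest mortal words have length $2^n-1$. Theorem~\ref{thm:cutoff} adds a weighted token, which gains the factor $n+m$. Balun, Masopust and Osi\v{c}ka~\cite{balun} proved a conditional lower bound with base $\sqrt2$ for NFA universality, the problem behind the lower bound of Theorem~\ref{thm:time}.

An invertible Mealy automaton over two letters is a WTT with permutation matrices. The automaton group of W\"achter and Wei\ss~\cite{ww} therefore already gives \pspace-hardness for a fixed set of unitary WTTs, and \expspace-hardness for grammar-compressed sequences of them. Theorem~\ref{thm:hard} obtains these bounds for staircases of local gates and plain repetition. Its way of computing with uninitialized bits and then restoring them comes from Ben-Or and Cleve~\cite{boc} and Barenco et al.~\cite{barenco}.

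\end{document}
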